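\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2cm]{geometry}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}[df]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}

\begin{document}
\title{A Short Proof of the Period Estimate\\ for Strongly Damped Hyperbolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the lower bound, due to \'Cwiszewski and Klinikowski \cite{CK}, for periods of autonomous strongly damped hyperbolic equations with Lipschitz nonlinearities. Parseval's identity reduces the problem to a single Fourier coefficient, which is then estimated by taking one scalar product. No spectral decomposition is needed. The argument improves the bound by a factor of at least $2\pi$ and also leads to the best possible one. A damped beam equation serves as an example.
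\end{abstract}

\section{Introduction}

By a theorem of Yorke \cite{Yorke}, a nonconstant $T$-periodic solution of $\dot u=f(u)$ in $\mathbb{R}^N$, where $f$ has Lipschitz constant $L$, satisfies $T\geq 2\pi/L$. Busenberg, Fisher and Martelli \cite{BFM} proved this inequality in Hilbert spaces, and $T\geq 6/L$ in Banach spaces. Period bounds for parabolic equations $\dot u+Au=f(u)$ with self-adjoint $A$ were found by Robinson and Vidal-L\'opez \cite{RV1,RV2}. Later, Herzog and Kunstmann \cite{HK} determined the optimal constant in that setting and also treated generators of bounded holomorphic semigroups in Banach spaces.

This note concerns the strongly damped hyperbolic equation
\begin{equation}\label{hyp}
\ddot u+\alpha A\dot u+Au=f(u,\dot u).
\end{equation}
Here $\alpha>0$, and $A$ is a self-adjoint operator in a Hilbert space $X$ with $\sigma(A)\subset(0,+\infty)$. The space $X^{1/2}:=D(A^{1/2})$ carries the norm $\|u\|_{1/2}:=\|A^{1/2}u\|$, and the map $f:X^{1/2}\times X\to X$ satisfies, for some $L>0$ and all values of its arguments,
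\begin{equation}\label{lip}
\|f(u_1,v_1)-f(u_2,v_2)\|\leq L\left(\|u_1-u_2\|_{1/2}^2+\|v_1-v_2\|^2\right)^{1/2}.
\end{equation}
The main result of \'Cwiszewski and Klinikowski \cite[Theorem 4]{CK} states that, if $X$ is separable and $A$ has compact resolvent, then every nonstationary $T$-periodic solution of \eqref{hyp} satisfies
\begin{equation}\label{CK-est}
T\geq \frac{1}{L\left(1+\sqrt{M\left(1+\frac{2}{\alpha L}\right)}\right)^{2}},\qquad M=1+\frac{1}{\sqrt2}.
\end{equation}
Their proof, the only one known to us, computes the spectrum of the associated first order operator and splits the phase space by a family of non-orthogonal spectral projections. It then estimates these projections and the operator on their ranges, applies an abstract period estimate in Banach spaces, and optimizes the position of the spectral cut. We shall need none of these steps.

Solutions are understood as in \cite{CK}. On the Hilbert space $\mathbf{X}:=X^{1/2}\times X$, with the norm $\|(u,v)\|_{\mathbf X}^2:=\|u\|_{1/2}^2+\|v\|^2$, put
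$$
\mathbf{A}(u,v):=(v,-A(u+\alpha v)),\qquad \mathbf{F}(u,v):=(0,f(u,v)),
$$
with $D(\mathbf{A}):=\{(u,v)\in X^{1/2}\times X^{1/2}\mid u+\alpha v\in D(A)\}$. The operator $\mathbf{A}$ generates a $C_0$ semigroup (see e.g.\ \cite{Massatt}), and $\mathbf{F}$ is Lipschitz with constant $L$. We call $u$ a solution of \eqref{hyp} if $z=(u,\dot u)$ is a mild solution of $\dot z=\mathbf{A}z+\mathbf{F}(z)$. This includes classical solutions. Periodic solutions are regarded as defined on $\mathbb{R}$.

We begin with a general statement. Let $\mathbb{A}$ generate a $C_0$ semigroup on a Hilbert space $\mathbb{X}$, and let $\mathbb{F}:\mathbb{X}\to\mathbb{X}$ be Lipschitz with constant $L$. Recall that a {\em mild solution} of $\dot z=\mathbb{A}z+\mathbb{F}(z)$ is a continuous $z:\mathbb{R}\to\mathbb{X}$ such that
\begin{equation}\label{duhamel}
z(t+h)=e^{h\mathbb{A}}z(t)+\int_0^h e^{(h-s)\mathbb{A}}\,\mathbb{F}(z(t+s))\,ds\qquad\mbox{for all } t\in\mathbb{R},\ h>0.
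\end{equation}
If $z$ is $T$-periodic, then for $n\in\mathbb{Z}$ we write
$$
\omega_n:=\frac{2\pi n}{T},\qquad z_n:=\frac1T\int_0^T e^{-i\omega_n t}z(t)\,dt,\qquad F_n:=\frac1T\int_0^T e^{-i\omega_n t}\,\mathbb{F}(z(t))\,dt .
$$
When $\mathbb{X}$ is real, these coefficients lie in its complexification, to which the linear operators and the scalar product are extended in the usual way. The map $\mathbb{F}$ need not be extended.

\begin{thm}\label{thm-abs}
If $z$ is a nonconstant $T$-periodic mild solution of $\dot z=\mathbb{A}z+\mathbb{F}(z)$, then there is an integer $n\neq0$ such that
\begin{equation}\label{mode}
0\neq z_n\in D(\mathbb{A}),\qquad i\omega_n z_n-\mathbb{A}z_n=F_n,\qquad \|F_n\|_{\mathbb X}\leq L\|z_n\|_{\mathbb X}.
\end{equation}
\end{thm}

\noindent This is proved in Section 2. In Section 3 we deduce from it our main result, in which neither separability nor compactness is assumed.

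\begin{thm}\label{thm-main}
Every nonstationary $T$-periodic solution of \eqref{hyp} satisfies
\begin{equation}\label{main-est}
T\geq\frac{2\pi}{L+2/\alpha}.
\end{equation}
In particular \eqref{CK-est} holds, even with its right-hand side multiplied by $2\pi$.
\end{thm}

\noindent Sections 2 and 3 make up the whole proof of \eqref{CK-est}. In Section 4 we show that the same computation determines the optimal bound.

\begin{thm}\label{thm-opt}
Let $\tau_*$ be the unique positive solution of $P(\tau)=1$, where
$$
P(\tau):=L^2\tau^2+\frac{2L^2\tau^4}{\alpha^2}+\frac{L^4\tau^6}{4\alpha^2}.
$$
Every nonstationary $T$-periodic solution of \eqref{hyp} satisfies $T\geq2\pi\tau_*$. For all $\alpha,L>0$ there are $X$, $A$ and $f$ for which equality is attained.
\end{thm}

\noindent Section 5 contains an application to a beam equation.

The tools used here are classical. Estimating in $L^2$ over a period is the idea behind the proof of Yorke's bound by Wirtinger's inequality (see \cite{BFM}). The work closest to ours in method is the Hilbert space part of \cite{HK}, where an $L^2$ and Fourier series approach gives the optimal parabolic constant. The equation in \eqref{mode} is the standard relation for Fourier coefficients of periodic mild solutions (see Pr\"uss \cite{Pruss}). Testing a resolvent equation and separating real and imaginary parts is a common device for damped systems (see \cite{LZ}). Our contribution is to combine these ideas for \eqref{hyp}.

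\section{General estimate -- proof of Theorem \ref{thm-abs}}

Fix $n\in\mathbb{Z}$ and take the $n$-th Fourier coefficient, with respect to $t$, of both sides of \eqref{duhamel}. A shift by $s$ multiplies this coefficient by $e^{i\omega_n s}$, so Fubini's theorem gives
$$
e^{i\omega_n h}z_n=e^{h\mathbb{A}}z_n+\int_0^h e^{i\omega_n s}e^{(h-s)\mathbb{A}}F_n\,ds .
$$
Hence $h^{-1}(e^{h\mathbb{A}}z_n-z_n)\to i\omega_n z_n-F_n$ as $h\to0^+$. By the definition of the generator, $z_n\in D(\mathbb{A})$ and $i\omega_n z_n-\mathbb{A}z_n=F_n$.

It remains to choose $n$. The coefficient $z_0\in\mathbb{X}$ is the mean value of $z$. Subtracting a constant from a function changes only its zeroth coefficient, so by Parseval's identity and the Lipschitz condition,
\begin{equation}\label{parseval}
\sum_{n\neq0}\|F_n\|_{\mathbb X}^2\leq\frac1T\int_0^T\|\mathbb{F}(z(t))-\mathbb{F}(z_0)\|_{\mathbb X}^2\,dt\leq\frac{L^2}{T}\int_0^T\|z(t)-z_0\|_{\mathbb X}^2\,dt=L^2\sum_{n\neq0}\|z_n\|_{\mathbb X}^2 .
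\end{equation}
The last sum is finite, and it is positive because $z$ is not constant. Therefore $\|F_n\|_{\mathbb X}>L\|z_n\|_{\mathbb X}$ cannot hold for every $n\neq0$ with $z_n\neq0$. \qed

\section{Hyperbolic equations -- proof of Theorem \ref{thm-main}}

Put $\tau:=T/(2\pi)$. Apply Theorem \ref{thm-abs} to $\mathbf{A}$, $\mathbf{F}$ and $z=(u,\dot u)$, and let $\omega:=\omega_n$, so that $|\omega|\geq1/\tau$. Dividing $z_n$ and $F_n$ by $\|z_n\|_{\mathbf X}$, we obtain a unit vector $(x,v)\in D(\mathbf{A})$ and a vector $(0,y)$ with $\|y\|\leq L$ such that
$$
i\omega x-v=0,\qquad i\omega v+A(x+\alpha v)=y.
$$
Thus $v=i\omega x$, $x\in D(A)$ and
\begin{equation}\label{resolvent}
(1+i\alpha\omega)Ax-\omega^2x=y .
\end{equation}
Let $a:=\|x\|_{1/2}^2$ and $b:=\|v\|^2=\omega^2\|x\|^2$, so that $a+b=1$. The scalar product of \eqref{resolvent} with $x$ reads
$$
a-b+i\alpha\omega a=\langle y,x\rangle .
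$$
Since $|\langle y,x\rangle|\leq L\sqrt b/|\omega|$ and $|\omega|\geq1/\tau$, it follows that
\begin{equation}\label{key}
(a-b)^2+(\alpha a/\tau)^2\leq L^2\tau^2\,b .
\end{equation}
As $b\leq1$, this gives $b-a\leq L\tau$ and $a\leq L\tau^2/\alpha$. Consequently
$$
1=(b-a)+2a\leq L\tau+\frac{2\tau}{\alpha}\cdot L\tau .
$$
If $L\tau\leq1$, we conclude that $1\leq(L+2/\alpha)\tau$. If $L\tau>1$, the same inequality is obvious. This proves \eqref{main-est}. Finally, for any $M\geq1$ the denominator in \eqref{CK-est} is greater than $L\left(1+\frac{2}{\alpha L}\right)=L+2/\alpha$, which gives the last assertion. \qed

\begin{rem}
(i) We have quoted the constant $M=1+1/\sqrt2$ from the statement of \cite[Theorem 4]{CK}. The argument in Section 5 of that paper is carried out with $M=1+\sqrt2$, which gives a slightly weaker bound. Both values are covered above.

(ii) The Lipschitz condition was used only in \eqref{parseval}, to compare points of the orbit with their mean. So it suffices to assume \eqref{lip} on a closed convex set containing the orbit of $(u,\dot u)$, such as a product of two balls. This recovers the local version of the estimate noted in \cite{CK}.
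\end{rem}

\section{Optimal estimate -- proof of Theorem \ref{thm-opt}}

For $\tau>0$ put $\theta:=L\tau$, $k:=\alpha/\tau$ and consider the quadratic polynomial
$$
q(r):=(r-1)^2+k^2r^2-\theta^2(r+1)=(1+k^2)r^2-(2+\theta^2)r+1-\theta^2 .
$$
Its discriminant is
\begin{equation}\label{disc}
(2+\theta^2)^2-4(1+k^2)(1-\theta^2)=4k^2\theta^2+8\theta^2+\theta^4-4k^2=4k^2\,(P(\tau)-1).
\end{equation}

Let $\tau$, $a$ and $b$ be as in Section 3. We have $b>0$, because $\omega\neq0$ and $(x,i\omega x)\neq0$. Writing the right-hand side of \eqref{key} as $\theta^2b(a+b)$ and dividing by $b^2$, we get $q(a/b)\leq0$. Hence $q$ has a real root, and $P(\tau)\geq1$ by \eqref{disc}. Since $P$ increases from $0$ to $+\infty$ on $[0,+\infty)$, this means that $T\geq2\pi\tau_*$.

To see that equality occurs, take $\tau=\tau_*$. By \eqref{disc}, $q$ has the double root $r=(2+\theta^2)/(2+2k^2)>0$. Define
$$
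\omega:=1/\tau_*,\qquad \lambda:=r\omega^2,\qquad c:=(1+i\alpha\omega)\lambda-\omega^2=\omega^2(r-1+ikr).
$$
The equality $q(r)=0$ gives $|c|^2=\omega^4\theta^2(r+1)=L^2(\lambda+\omega^2)$. Let $X:=\mathbb{C}$, which may be viewed as the real Euclidean plane, and let
$$
A:=\lambda I,\qquad f(u,v):=\frac{c\,(\lambda u-i\omega v)}{\lambda+\omega^2}.
$$
The map $f$ is linear and $|\lambda u-i\omega v|^2\leq(\lambda+\omega^2)(\lambda|u|^2+|v|^2)$, so \eqref{lip} holds. For $u(t):=e^{i\omega t}$ both sides of \eqref{hyp} equal $c\,u(t)$. Thus $u$ is a solution with minimal period $2\pi\tau_*$. \qed

\begin{rem}
(i) An infinite dimensional example is obtained by taking the orthogonal sum of $A$ with any positive self-adjoint operator with compact resolvent, and letting $f$ act in the first summand only.

(ii) The equation $P(\tau_*)=1$ can be written as $\theta^2+(8\theta^4+\theta^6)/(2\alpha L)^2=1$, where $\theta=L\tau_*$. Therefore the optimal bound $2\pi\tau_*$ is asymptotic to Yorke's value $2\pi/L$ as $\alpha L\to+\infty$, and to $2^{3/4}\pi\sqrt{\alpha/L}$ as $\alpha L\to0$. In the latter regime the bounds \eqref{CK-est} and \eqref{main-est} are only of order $\alpha$.
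\end{rem}

\section{Application to a strongly damped beam equation}

We return to the example of \cite[Section 6]{CK}, a beam of length $l$ with hinged ends:
\begin{equation}\label{beam}
\left\{\begin{array}{ll}
u_{tt}+\alpha u_{txxxx}+\beta u_t+u_{xxxx}=h(x,u,u_t,u_x,u_{xx}), & x\in(0,l),\\
u=u_{xx}=0, & x\in\{0,l\}.
\end{array}\right.
\end{equation}
Here $\alpha,\beta>0$, and $h:[0,l]\times\mathbb{R}^4\to\mathbb{R}$ is continuous and Lipschitz in the last four variables, with a constant $L_h$ (for the Euclidean norm) independent of $x$.

Let $X:=L^2(0,l)$ and $Au:=u''''$ with the above boundary conditions. Expansion in sine series shows that $X^{1/2}=H^2(0,l)\cap H^1_0(0,l)$ and that, on this space,
$$
\|u\|_{1/2}=\|u''\|,\qquad \|u'\|\leq(l/\pi)\|u''\|,\qquad \|u\|\leq(l/\pi)^2\|u''\|.
$$
Hence $f(u,v):=h(\cdot,u,v,u',u'')-\beta v$ satisfies \eqref{lip} with
$$
L:=\beta+L_h\sqrt{1+(l/\pi)^2+(l/\pi)^4}.
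$$
By Theorem \ref{thm-main}, no nonstationary solution of \eqref{beam} has a period smaller than $2\pi/(L+2/\alpha)$.

\end{document}
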